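# Perfect Matchings in Regular Non-Bipartite Graphs: Sublinear but Not Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how quickly a perfect matching can be found in a simple $d$-regular graph, not necessarily bipartite, with $n$ vertices and $m = nd/2$ edges. We assume the standard condition that guarantees such a matching: at least $d$ edges leave every odd set of vertices. For bipartite graphs $O(n\ln n)$ time is known to suffice, but for general graphs no known bound is $o(m)$. We give a randomized algorithm with expected running time $O(\frac{n^2\ln^2 n}{d})$, which is sublinear once $d=\omega(\sqrt n\ln n)$. Combined with a recent almost-linear time matching algorithm, it lowers the worst case over all $d$ from $O(n^2)$ to $n^{1.5+o(1)}$. The algorithm rests on a sampling theorem: keeping each edge with probability $O(\frac{n\ln n}{d^2})$ preserves a perfect matching with high probability. To prove it, we split the graph into highly connected pieces and encode every witness against Tutte's condition by a few edges of spanning trees of the pieces. We also show that the bipartite bound does not extend. For every fixed $0<\alpha<1$ there are instances with $d=\Theta(n^\alpha)$ on which any randomized algorithm, adaptive or not, needs $\Omega(n\min\{d^{1/4},(n/d)^{1/5}\}/\ln n)$ queries. The complexity of the problem at polynomial densities is therefore $n\cdot\min\{d,n/d\}^{\Theta(1)}$.

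## 1 Introduction

A $d$-regular graph $G=(V,E)$ is a *$d$-graph* if every set of an odd number of vertices has at least $d$ edges leaving it [21]. Throughout, $G$ is simple, $n=|V|$ and $m=|E|=nd/2$. The input is given as adjacency arrays, and a *query* reads one array entry. By a theorem of Edmonds [6], $G$ is a $d$-graph exactly when the vector with $1/d$ on every edge is a convex combination of perfect matchings. Thus $d$-graphs are the natural non-bipartite analogue of regular bipartite graphs. They include those graphs and, by parity, all $(d-1)$-edge-connected $d$-regular graphs of even order.

The bipartite problem is well understood. Cole, Ost and Schirra [3] solved it in $O(m)$ time. Goel, Kapralov and Khanna [8] then obtained the first sublinear algorithm, by showing that uniform sampling at rate $O(\frac{n\ln n}{d^2})$ preserves a perfect matching. They later reached $\tilde O(n^{1.5})$ time [9], and finally $O(n\ln n)$ time using an adaptive random walk [10].

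Less is known without bipartiteness. The algorithm of Micali and Vazirani [16] takes $O(m\sqrt n)$ time in any graph, and Yuster [23] gave an $O(n^2\ln n)$ algorithm for regular graphs. Dani and Hayes [4] adapted the random walk to find, in $O(n\ln n)$ time, a matching that misses $O(n/d)$ vertices. Completing their matching takes $O(n^2)$ time, and Dani, Hayes and Pettie [5] recently proved the same bound for blocking flow algorithms. For arbitrary graphs, recent preprints give time $n^{2+o(1)}$ [14] and $(n+m)^{1+o(1)}$ [19]. None of the exact bounds is $o(m)$. This leaves two questions. Can a perfect matching of a non-bipartite $d$-graph be found in sublinear time? Can it be found in $\tilde O(n)$ time, as in the bipartite case?

We answer the first question positively for $d=\omega(\sqrt n\ln n)$, and the second negatively. We show that the sampling rate of [8] preserves a perfect matching in every simple $d$-graph (Theorem 2.1). From this we obtain an algorithm with expected running time $O(\frac{n^2}{d}\ln n\ln\frac{2n}{d})$ (Theorem 3.1). This is $O(n\ln n)$ when $d=\Omega(n)$, where the best previous bound was $O(n^2)$. Some hypothesis on odd cuts is needed: if we only know that a regular graph has a perfect matching, finding one takes $\Omega(m)$ queries (Remark 4.5).

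The sampling theorem follows the plan of [8]: decompose the graph into pieces without small cuts, and charge each witness to the absence of a matching to a cut-like object of comparable size. Two things change. A piece may have odd order, so the pieces cannot be matched separately, and we count witnesses in the whole graph instead. Also, a Tutte witness has many odd components and is not a single cut. We handle this by showing that its components with more than one vertex have a small total boundary. Our count uses packings of spanning trees, as Karger [12] did for cuts. Cao, Lu and Zhao [1] use the same device in their study of matchings in percolated vertex-transitive graphs. Haqi and Oveis Gharan [11] sample from an arbitrary fractional perfect matching $x$ at rate $O(n\ln n)\,x_e$, but in our setting that rate exceeds 1. The idea of raising the sampling rate as fewer augmentations remain is due to Karger and Levine [13].

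One might expect adaptivity to remove the factor $n/d$, as it did for bipartite graphs. We prove that a polynomial factor must remain (Theorem 4.1). In our instances every perfect matching contains a path across a long layered network whose direction cannot be recognized locally. The idea of hiding the layers of a random graph from an explorer is borrowed from the glued trees of Childs et al. [2]. If $d=\Theta(n^\alpha)$ and $\gamma=\min\{\alpha,1-\alpha\}$, our results place the worst-case number of queries between $n^{1+\gamma/5-o(1)}$ and $n^{1+\gamma+o(1)}$. Using [19], the same bounds hold for the running time. We do not determine the exact exponent, and we do not know whether $o(m)$ time is possible for $d\le\sqrt n$. Our hard instances have small even cuts, so $\tilde O(n)$ time may still be possible for $(d-1)$-edge-connected graphs.

## 2 Sampling and Tutte's Condition: An Upper Bound

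We state the sampling theorem for all simple regular graphs, since the proof is no harder. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$. Define

$$\beta=\beta(G)=\max_{\mathcal C}\sum_{C\in\mathcal C}\Big(1-\frac{|\delta(C)|}{d}\Big),$$

where $\mathcal C$ ranges over all families of disjoint odd sets, including the empty family. Thus $\beta\ge0$, with equality exactly when $G$ is a $d$-graph.

A random subgraph $G'$ of $G$ is a *$p$-sample* if, for every nonempty $F\subseteq E$, the probability that $G'$ contains no edge of $F$ is at most $e^{-p|F|}$. Keeping each edge independently with probability $\min\{p,1\}$ gives a $p$-sample. So does drawing $\lceil pm\rceil$ edges uniformly with replacement.

**Theorem 2.1** *Let $G$ be a simple $d$-regular graph, let $t\ge1$, and let*

$$p\ \ge\ c\Big(1+\frac{n}{td}\Big)\frac{\ln n}{d},\qquad c=1420.$$

*With probability at least $1-n^{-8}$, a $p$-sample of $G$ has a matching that misses fewer than $\beta+t$ vertices. In particular, if $G$ is a $d$-graph and $p=\frac{2cn\ln n}{d^2}$, the sample has a perfect matching with this probability.*

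We associate with each witness a set of edges that the sample must hit, and a second set, not much larger, that we use to describe the witness. A decomposition of $G$ then shows that there are few witnesses of each size. The decomposition is needed only in the analysis.

### 2.1 Tutte–Berge Witnesses

The Tutte–Berge formula [15] says that a maximum matching of a graph $H$ misses exactly $\max_S(\mathrm{odd}(H-S)-|S|)$ vertices, where $\mathrm{odd}$ counts components of odd order. If $S$ is an inclusion-maximal maximizer, all components of $H-S$ are odd. Indeed, moving a vertex of an even component into $S$ creates at least one new odd component.

A *witness* $W=(S,\mathcal C)$ is a partition of $V$ into a set $S$ and a family $\mathcal C$ of odd sets such that $|\mathcal C|-|S|\ge\beta+t$. Let $F(W)$ be the set of edges of $G$ that join two different members of $\mathcal C$. If every matching of $G'$ misses at least $\beta+t$ vertices, then some witness $W$ has no edge of $F(W)$ in $G'$.

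Call a member of $\mathcal C$ *nontrivial* if it has at least three vertices. An edge is *plain* if it joins $S$ to a one-vertex member of $\mathcal C$, or if both its ends lie in the same nontrivial member. Let $B(W)$ be the set of edges of $G$ that are not plain.

**Theorem 2.2** *Every witness $W$ satisfies $|F(W)|\ge td/2$ and $|B(W)|\le 7|F(W)|+2n$.*

**Proof:** Let $f=|F(W)|$, let $e(S)$ be the number of edges inside $S$, and let

$$\sigma=\sum_{C\in\mathcal C}\max\{|\delta(C)|-d,\,0\}.$$

Exactly $d|S|-2e(S)$ edges leave $S$, so $\sum_{C\in\mathcal C}|\delta(C)|=2f+d|S|-2e(S)$. The members with $|\delta(C)|<d$ fall short of $d$ by at most $\beta d$ in total. Therefore

$$2f=d(|\mathcal C|-|S|)+\sum_{C\in\mathcal C}(|\delta(C)|-d)+2e(S)\ \ge\ td+\sigma+2e(S).\tag{1}$$

This proves the first claim.

Now let $C$ be nontrivial. If $|C|\le d/2$, then, because $G$ is simple, each vertex of $C$ has more than $d/2$ neighbors outside $C$. Hence $|\delta(C)|\ge 3d/2$, and so $|\delta(C)|\le3(|\delta(C)|-d)$. Fewer than $2n/d$ members have more than $d/2$ vertices, and each of them satisfies $|\delta(C)|\le d+\max\{|\delta(C)|-d,0\}$. It follows that at most $3\sigma+2n$ edges leave nontrivial members.

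An edge of $B(W)$ lies inside $S$, belongs to $F(W)$, or leaves a nontrivial member. By (1),

$$|B(W)|\le e(S)+f+3\sigma+2n\le 7f+2n.\qquad∎$$

### 2.2 Decomposing into Highly Connected Pieces

We will find spanning forests $T_1,\dots,T_\tau$ of $G$, with $\tau\le n$, that have two properties:

P1. They are edge-disjoint, and $\tau\ge d/32$.

P2. Each has at most $16n/d$ components, counting isolated vertices.

If $d<16$, a single forest with no edges will do. For $d\ge16$ we use the following variant of the procedure in [8].

1. Start with the single piece $V$.
2. While the subgraph induced by some piece has a cut with fewer than $d/8$ edges, split that piece along the cut.
3. Let $\tau=\lfloor d/16\rfloor$. Choose $\tau$ edge-disjoint spanning trees in each piece, and let $T_j$ be the union of the $j$-th trees.

**Theorem 2.3** *The procedure is well defined, and its forests satisfy P1 and P2.*

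**Proof:** After step 2, each piece is a single vertex or induces a $2\tau$-edge-connected graph. Such a graph has $\tau$ edge-disjoint spanning trees, by the theorem of Nash-Williams and Tutte [17, 22]. So step 3 is possible, and P1 holds.

Suppose that there are $P$ pieces at the end. There were $P-1$ splits, so fewer than $Pd/8$ edges join different pieces. More than $d/2$ edges leave any piece with at most $d/2$ vertices. The number of such pieces is therefore at most $2(Pd/8)/(d/2)=P/2$. Fewer than $2n/d$ pieces are larger, and hence $P\le4n/d$. Each $T_j$ has exactly $P$ components, which gives P2. ∎

### 2.3 Proof of Theorem 2.1

Fix forests satisfying P1 and P2. We first bound the number of witnesses $W$ with $|F(W)|=f$.

By Theorem 2.2 and P1, some forest $T_j$ contains at most $32(7f+2n)/d$ edges of $B(W)$. Delete these edges from $T_j$. By P2, the number of remaining trees is at most

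$$\frac{16n}{d}+\frac{32(7f+2n)}{d}\ \le\ z:=\frac{224(n+f)}{d}.$$

All edges of these trees are plain. So each tree either lies inside one nontrivial member of $\mathcal C$, or alternates between $S$ and one-vertex members.

Number the vertices. We can recover $W$ from the following data:

- the index $j$;
- the set of deleted edges, of which there are at most $z$;
- a label for the first vertex of each remaining tree. The label says that the vertex lies in $S$, or that it forms a one-vertex member, or else it names the first vertex of the nontrivial member containing it.

There are at most $n$, $n^z$ and $(n+2)^z\le n^{2z}$ choices for the three items. Since $(n+f)/d\ge1$, the number of witnesses with $|F(W)|=f$ is at most

$$n^{3z+1}\le n^{700(n+f)/d}.\tag{2}$$

Let $\lambda=(1+\frac{n}{td})\frac{\ln n}{d}$. By Theorem 2.2 we need only consider $f\ge td/2$. For such $f$ we have $n+f\le 2f(1+\frac n{td})$, so the bound in (2) is at most $e^{1400\lambda f}$. We also have $\lambda f\ge\frac{n}{2d}\ln n\ge\frac12\ln n$.

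The sample avoids a given set $F(W)$ of size $f$ with probability at most $e^{-1420\lambda f}$. So the probability that it avoids $F(W)$ for some witness with $|F(W)|=f$ is at most $e^{-20\lambda f}\le n^{-10}$. Summing over the at most $n^2$ values of $f$ proves the first statement. For the second, take $\beta=0$ and $t=1$, and use $d\le n$. ∎

Regular bipartite graphs are $d$-graphs, so the examples in [8] show that the rate for perfect matchings cannot be lowered by more than a factor $O(\ln^2 n)$.

**Remark 2.4** Color the edges of a simple $d$-graph independently and uniformly with $\lfloor d^2/(2cn\ln n)\rfloor$ colors, assuming that this number is positive. By Theorem 2.1, with high probability every color class contains a perfect matching. So the graph has that many edge-disjoint perfect matchings. In contrast, Rizzi [20] constructed $d$-graphs, with parallel edges allowed, in which any two perfect matchings intersect.

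## 3 A Sublinear Algorithm for Regular Non-Bipartite Graphs

We use two known algorithms. The first, due to Dani and Hayes [4], takes the adjacency arrays of a simple $d$-regular graph. With high probability it finds, in $O(n\ln n)$ time, a matching that misses $O(n/d)$ vertices. The second, due to Gabow and Tarjan [7], takes a graph with $n$ vertices and $m'$ edges together with a matching. In $O(n+m')$ time it finds an augmenting path or reports that there is none. We assume that a uniformly random array entry can be read in constant time.

**Theorem 3.1** *There is a randomized algorithm that, given a simple $d$-regular graph, runs in time $O(\frac{n^2}{d}\ln n\ln\frac{2n}{d})$ and with high probability returns a matching that misses fewer than $\beta+1$ vertices. A perfect matching of a simple $d$-graph can be found within the same bound on the expected time.*

**Proof:** Compute a matching $M$ by the algorithm of [4], and abort if that algorithm exceeds either of its guarantees. Let $T$ be the least power of two that is at least the number of vertices missed by $M$. Then $T=O(n/d)$. For $t=T,T/2,\dots,1$, perform the following stage.

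1. Let $p_t=c(1+\frac n{td})\frac{\ln n}{d}$. Read $\lceil p_tm\rceil$ independent uniformly random array entries, and let $G_t$ consist of the edges found.
2. Augment $M$ within $M\cup G_t$ until $t$ augmentations have been made or no augmenting path remains.

Each $G_t$ is a $p_t$-sample. By Theorem 2.1, with high probability every $G_t$ has a matching that misses fewer than $\beta+t$ vertices. Assume that this holds.

We claim that $M$ misses fewer than $\beta+t$ vertices after stage $t$. Before the stage it misses fewer than $\beta+2t$, by induction or by the choice of $T$. If the stage makes $t$ augmentations, this number falls by $2t$. Otherwise $M$ ends as a maximum matching of a graph containing $G_t$. The claim follows in both cases, and stage $t=1$ gives the stated guarantee.

Since $t=O(n/d)$, the graph $M\cup G_t$ has $O(\frac{n^2\ln n}{td})$ edges. Stage $t$ makes at most $t$ searches in it, and so takes $O(\frac{n^2\ln n}{d})$ time. There are $O(\ln\frac{2n}{d})$ stages. For a $d$-graph we have $\beta=0$, and we repeat the algorithm until its output is perfect. ∎

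For small $d$ we can run a general matching algorithm instead. With [16], the better of the two bounds is always $O(n^{1.75}\ln n)$. With the preprint [19], it is always $n^{1.5+o(1)}$.

The algorithm also tolerates slightly smaller odd cuts. In a simple $d$-regular graph, a nonempty set with fewer than $d$ outgoing edges has more than $d$ vertices. So if every odd set has at least $d-d^2/n$ outgoing edges, then $\beta<1$. In that case $n$ is even and the output misses fewer than two vertices, so it is again a perfect matching.

## 4 Adaptive Algorithms: A Lower Bound

We now rule out near-linear time for all randomized algorithms, however they choose their queries.

**Theorem 4.1** *There is a constant $c'>0$ such that the following holds for all sufficiently large odd $L$ and all positive integers $g$ and $h$. Let*

$$k=L^4,\qquad d=4kg,\qquad n=h(2dkL+2).$$

*An algorithm that finds a perfect matching with probability at least $2/3$ in every simple $d$-graph on $n$ vertices makes at least $c'nL/\ln L$ queries in the worst case. For $h=1$, this holds even for graphs that become bipartite when two vertices are deleted.*

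To obtain $d=\Theta(n^\alpha)$ with $4/9\le\alpha<1$, take $h=1$ and a suitable $g$. Then $L=\Theta((n/d)^{1/5})$. For $0<\alpha<4/9$, take $g=1$ and a suitable $h$. Then $L=\Theta(d^{1/4})$. In both cases the bound is

$$\Omega\big(n\min\{d^{1/4},(n/d)^{1/5}\}/\ln n\big).$$

By Markov's inequality it applies to the expected number of queries as well. Until the last step of the proof, we take $h=1$.

**The network.** We first define a random multigraph $\Gamma$, whose edges we call *links*. It has two terminals $s,s'$ and $kL$ labeled *nodes*, each with four labeled *ports*.

1. Partition the nodes uniformly at random into layers $1,\dots,L$ of size $k$.
2. At each node, independently choose two uniformly random ports to point *up*. The other two point *down*.
3. For each $i<L$, link the $2k$ up ports of layer $i$ to the $2k$ down ports of layer $i+1$ by an independent uniformly random bijection.
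4. Link the down ports of layer 1 to $s$, and the up ports of layer $L$ to $s'$. These are the *terminal* ports.

**The graph.** Replace each node by a *block*, which is a copy of $K_{d,d}$ with fixed vertex labels and fixed adjacency arrays. In each block fix four vertex-disjoint copies of $K_{kg,kg}$, one for each port. Partition the edges of each copy into

$$R=k^2g=kd/4$$

matchings of size $g$, by splitting each of $kg$ disjoint perfect matchings into $k$ parts. These are the *candidates* of the port. Each port chooses one candidate uniformly and independently, and the chosen edges are deleted.

Suppose that two linked ports chose $\{a_ib_i\}_{i\le g}$ and $\{a'_ib'_i\}_{i\le g}$, with $a_i,a_i'$ on the left sides of their blocks. We add the edges $a_ib'_i$ and $a'_ib_i$ for all $i$. For a terminal port, we join all $2g$ ends of its deleted edges to its terminal. New edges take the array positions vacated by the deleted ones, and the arrays of $s$ and $s'$ are sorted by label. Call the resulting graph $G$. Each link is represented by $2g$ edges, and $G-\{s,s'\}$ is bipartite.

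**Lemma 4.2** *The graph $G$ is a simple $d$-graph. In every perfect matching of $G$, the edges that do not lie inside a block represent links that contain an $s$–$s'$ path in $\Gamma$.*

**Proof:** The degrees of block vertices are unchanged, and each terminal has degree $2k\cdot2g=d$. Each block vertex receives at most one new edge, so $G$ is simple.

Let $X$ be an odd set. Suppose first that $X$ splits some block, and let the smaller part have $x\le d$ vertices. The edges deleted from the block form a matching, so at most $x$ of them cross the split. If $x=1$, at least $d-1$ crossing edges remain. If $x\ge2$, at least $xd-x^2/2-x\ge d-1$ remain. Since $d$ is even, every cut of $G$ has even size, and so $|\delta(X)|\ge d$.

If $X$ splits no block, it contains exactly one terminal, because blocks have even order. Every node has two up ports and two down ports, so the links of $\Gamma$ can be partitioned into $2k$ paths from $s$ to $s'$. Hence $|\delta(X)|\ge2k\cdot2g=d$.

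Finally, contract the blocks and consider the component of $s$ formed by the edges of a perfect matching. No matching edge leaves the corresponding vertex set of $G$. This set is therefore even, so it contains $s'$. ∎

**An exploration game.** A player is told which nodes form layers 1 and $L$, and which of their ports are terminal. In one move the player *opens* a non-terminal port and learns the port linked to it. The link is then *open*, and so are both its ports. The player wins if open links connect layer 1 to layer $L$.

**Lemma 4.3** *Suppose that an algorithm makes at most $Q$ queries and finds a perfect matching of the random graph $G$ with probability $\rho$. Then some randomized player wins with probability at least $\rho$, using at most $4(Q+n)/R$ moves in expectation.*

**Proof:** Extend the algorithm as follows. After computing its output, it contracts the blocks and looks for a simple $s$–$s'$ path among the output edges. For each edge of this path that joins two blocks, it reads the whole array of one endpoint. This takes at most $dkL\le n$ further queries. By Lemma 4.2, if the output is correct, the extended algorithm reads an edge of every link on a path from layer 1 to layer $L$.

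The player chooses the candidates, which are independent of $\Gamma$, and simulates the extended algorithm. An array position of a block vertex corresponds to an edge of the original $K_{d,d}$, and this edge belongs to at most one candidate. If that candidate belongs to a non-terminal port that is not yet open, a query to the position *tries* the candidate. The player opens the port if either

(a) the candidate tried is the chosen one, or

(b) at least $R/2$ different candidates of the port have now been tried.

The player can then answer every query. Moreover, every link between blocks on which the algorithm reads an edge is open. So the player wins whenever the output is correct.

While a port is not open, the answers reveal only that its chosen candidate is none of those tried. That candidate is thus uniform among more than $R/2$ possibilities. Hence each query causes a move of type (a) with conditional probability at most $2/R$. There are at most $2(Q+n)/R$ moves of type (b). ∎

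**Lemma 4.4** *Let $q=\lfloor L^2/(200\ln L)\rfloor$. As $L\to\infty$, a player who makes at most $q$ moves wins with probability $o(1)$.*

**Proof:** Call a node *interior* if it is not in layer 1 or $L$, and *touched* if one of its ports is open. At most $2q$ nodes are ever touched. If the player opens a port of an untouched node, that node is a *root*. If the link leads to an untouched node, that node is a *child* of the node at which the move was made. Otherwise the move is a *collision*.

We compare the game with an *ideal game*, which has no collisions and generates the hidden data as follows.

- An interior root receives a uniformly random layer in $\{2,\dots,L-1\}$ and uniformly random port directions.
- The layer of a child is one more or one less than that of its parent, according to the direction of the opened port.
- If this layer is 1 or $L$, the child is a uniformly random untouched node of that layer. It is entered through a uniformly random one of its two non-terminal ports.
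- Otherwise the child is a uniformly random untouched interior node, entered through a uniformly random port. One of its other three ports, chosen uniformly and independently, points the same way as the entry port. We call it the *reversing* port.

In the real game, condition on the history, including the layers and port directions of all touched nodes. The rest of $\Gamma$ is then uniform among the consistent completions. A new interior root lies in each interior layer with probability proportional to the number of untouched nodes there. This distribution is within total variation distance $2q/k$ of uniform.

The port reached by a move is uniform among the unopened ports of the appropriate direction in the adjacent layer. Each untouched node there has two such ports, and each touched node has at most two. So the probability of a collision is at most $2q/k$. Given that there is no collision, the child is distributed as in the ideal game, by symmetry. The two games can therefore be coupled to agree except with probability at most $4q^2/k=o(1)$.

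In the ideal game the open links form rooted trees. Write $L=2\ell+1$, and call layer $\ell+1$ the middle layer. If the player wins, one tree meets both layer 1 and layer $L$. The path from its root to one of these two layers meets the middle layer. Hence some node of the middle layer has a descendant in layer 1 or $L$.

Fix $i\le2q$, and let $v$ be the $i$-th node touched. We bound the probability that $v$ is in the middle layer and acquires such a descendant. Modify the ideal game as follows. If $v$ is in the middle layer, generate all its descendants by the rule for interior nodes, whatever their layers, which may now be any integers. The modified game agrees with the ideal one until a descendant of $v$ first reaches layer 1 or $L$. So it suffices to bound the probability of this event in the modified game.

In the modified game, the reversing ports of the proper descendants of $v$ have no effect on anything the player sees. Condition on all other random choices, including the player's. This fixes the tree below $v$ and leaves those reversing ports independent and uniform.

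Consider the path from $v$ to a fixed descendant. Let $\xi_1,\dots,\xi_r\in\{-1,1\}$, where $r\le q$, be the changes of layer along it. The path turns back at a node exactly when it leaves through the reversing port. So $\xi_{j+1}=-\xi_j$ with probability $1/3$, independently for different $j$. Put

$$Z_j=\xi_1+\dots+\xi_j+\xi_j/2.$$

The difference $Z_{j+1}-Z_j$ equals $\xi_j$ with probability $2/3$ and $-2\xi_j$ with probability $1/3$. Thus $Z_j$ is a martingale with differences of absolute value at most 2. If the descendant is in layer 1 or $L$, then $|Z_r-Z_1|\ge\ell-2$. For large $L$ we have $(\ell-2)^2\ge L^2/5$, and Azuma's inequality bounds the probability of this event by

$$2\exp\Big(-\frac{(\ell-2)^2}{8q}\Big)\le 2L^{-5}.$$

A union bound over at most $q$ descendants and $2q$ values of $i$ gives $4q^2L^{-5}=o(1)$. ∎

**Proof of Theorem 4.1:** Let $h=1$, and suppose that an algorithm with $Q$ queries succeeds on the random graph $G$ with probability at least $1/2$. Stop the player of Lemma 4.3 after $q$ moves. By Markov's inequality and Lemma 4.4,

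$$\frac12\le\frac{4(Q+n)}{Rq}+o(1).$$

So $Q+n\ge Rq/10$ for large $L$. Since $R=kd/4$ and $n=2dkL+2$, we have $Rq=\Theta(nL/\ln L)$. Hence $Q=\Omega(nL/\ln L)$.

For general $h$, take the disjoint union of $h$ independent copies of $G$. This is a $d$-graph, because an odd set meets some copy in an odd set. Suppose that an algorithm with $Q$ queries succeeds on it with probability at least $2/3$. To solve a single copy, place that copy at a uniformly random position and generate the other $h-1$ copies ourselves. The expected number of queries to the given copy is at most $Q/h$. If we stop once this number would exceed $6Q/h$, we still succeed with probability at least $2/3-1/6=1/2$. The case $h=1$ now gives $6Q/h=\Omega((n/h)L/\ln L)$, as required. ∎

**Remark 4.5** Without a condition on odd cuts, a standard hidden-edge argument rules out sublinear time. Let $d$ be even, and let $n/2>d$ be odd. Take two copies of the circulant graph on $\mathbb Z_{n/2}$ with differences $\pm1,\dots,\pm d/2$. Delete a uniformly random edge $uv$ from one copy and $u'v'$ from the other, and put $uu'$ and $vv'$ in the vacated array positions. The circulant graph has a Hamilton cycle of odd length, so the new graph has a perfect matching containing $uu'$. Every perfect matching uses one of the two new edges, and an algorithm that outputs one can read it with $d$ further queries. Until it reads a new edge, it sees only the original arrays. It therefore needs $\Omega(m)$ queries.
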